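\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\aut}{aut}

\title{Two-point concentration of maximum degree in addable minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

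\begin{document}

\begin{abstract}
Consider a uniformly random labelled graph on $n$ vertices from a minor-closed class whose excluded minors are $2$-connected. If some fan lies outside the class, we prove that with high probability the maximum degree is one of two consecutive integers. These are asymptotic to $a\log n/\log^{(h+1)}n$, where $\log^{(j)}$ is the $j$-fold iterated logarithm and the integers $a$ and $h$ can be read off from the cones over trees in the class. If the class contains all fans, then no set of bounded size contains the maximum degree with high probability. This proves the conjectures of Gim\'enez, Mitsche, and Noy on graphs without long cycles, answers their question on excluded minors of fans, and determines all orders of magnitude below $\log n$ that can occur.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The maximum degree $\Delta$ of a random labelled tree on $n$ vertices is very predictable. Moon \cite{Moon} showed that it is $(1+o(1))\log n/\log\log n$ with probability tending to one (\emph{with high probability}, or \emph{whp}), and Carr, Goh, and Schmutz \cite{CGS} narrowed it down to two values. Richer classes behave differently. McDiarmid and Reed \cite{MR} found the order $\log n$ for random planar graphs, and the leading constant was later determined for series-parallel graphs \cite{DGN} and for planar graphs \cite{DGNPS}. Kang and Missethan \cite{KM} discovered a change of behaviour among planar graphs with a prescribed number of edges. Using Pr\"ufer sequences and the balls-into-bins model, they proved two-point concentration of $\Delta$ at low densities. By a double counting argument they ruled out concentration on boundedly many values at higher densities.

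In this paper we vary the class instead of the density. We call a proper minor-closed class $\cA$ \emph{addable} if all its excluded minors are $2$-connected. An example is the class $\Ex(H)$ of graphs with no minor $H$, for any $2$-connected graph $H$. We write $\cA(n)$ for the set of graphs in $\cA$ on $[n]:=\{1,\dots,n\}$, and $A(n)$ for a uniformly random element of $\cA(n)$. The \emph{cone} over a graph is obtained by adding one vertex adjacent to all others, and a \emph{fan} is the cone over a path. We write $\log^{(j)}$ for the $j$-th iterate of the natural logarithm.

Gim\'enez, Mitsche, and Noy \cite{GMN} studied $\Delta(A(n))$ for general addable classes and found unexpected orders of magnitude.

\begin{thm}[\cite{GMN}]\label{thm:GMN}
Let $\cA$ be addable and $\Delta=\Delta(A(n))$. Then whp the following hold.
\begin{enumerate}
\item If $\cA$ contains all fans, then $\Delta=\Omega(\log n)$.
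\item $\Delta=(2+o(1))\log n/\log^{(2)}n$ if $\cA=\Ex(C_4)$, and $\Delta=(1+o(1))\log n/\log^{(3)}n$ if $\cA=\Ex(C_5)$.
\item $\Delta=\Theta(\log n/\log^{(3)}n)$ if $\cA=\Ex(C_6)$, and $\Delta=\Theta(\log n/\log^{(4)}n)$ if $\cA=\Ex(C_7)$.
\item $\Delta=\Omega(\log n/\log^{(\ell+1)}n)$ if $\cA=\Ex(C_{2\ell+1})$.
\end{enumerate}
\end{thm}

Their upper bounds rest on explicit lists of the $2$-connected graphs in each class, and they stop at $C_7$. Among the problems raised in \cite{GMN} are the following.
\begin{enumerate}[label=(P\arabic*)]
\item The bound in Theorem \ref{thm:GMN}(d) is conjectured to have the correct order for every $\ell$, and the order for $\Ex(C_{2\ell})$ is conjectured to equal that for $\Ex(C_{2\ell-1})$.
\item Is $\Delta=o(\log n)$ whp in $\Ex(H)$ whenever $H$ is a $2$-connected minor of a fan?
\item Does any order below $\log n$ occur other than $\log n/\log^{(j)}n$?
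\end{enumerate}
We are not aware of later progress on these three problems. We solve all of them, and we characterise the addable classes in which $\Delta(A(n))$ is concentrated on two values.

\subsection{Main results}
The answer depends only on which cones over trees belong to $\cA$.

\begin{definition}\label{def:ha}
For $j\ge0$, $m\ge1$, and a rooted tree $S$, let $T(j,S,m)$ be the complete $m$-ary tree of height $j$ with each leaf identified with the root of its own copy of $S$. In particular, $T(0,S,m)=S$. Let $\cA$ be an addable class that does not contain all fans.
\begin{enumerate}
\item The \emph{height} of $\cA$ is the largest $h\ge 1$ such that the cone over $T(h-1,K_1,m)$ lies in $\cA$ for all $m$.
\item The \emph{breadth} of $\cA$ is the largest number $a$ of vertices of a rooted tree $S$ such that the cone over $T(h-1,S,m)$ lies in $\cA$ for all $m$.
\end{enumerate}
\end{definition}

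We check in Section \ref{sub:rich} that both maxima exist. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cA$ be an addable class that does not contain all fans, with height $h$ and breadth $a$. Then there is a $D=D(n)\in\N$ such that whp $\Delta(A(n))\in\{D,D+1\}$, and
\[
D=(a+o(1))\frac{\log n}{\log^{(h+1)}n}.
\]
\end{thm}

For a single excluded minor only its number of vertices matters. The next statement applies in particular to $H=C_k$. It proves both conjectures in (P1), with the exact constant, and answers (P2) affirmatively.

\begin{coro}\label{cor:single}
Let $H$ be a $2$-connected minor of a fan, let $k$ be its number of vertices, and let $\cA=\Ex(H)$. Then whp $\Delta(A(n))$ is one of two consecutive integers depending only on $H$ and $n$, and
\[
\Delta(A(n))=(a+o(1))\frac{\log n}{\log^{(\lceil k/2\rceil)}n},
\]
where $a=2$ if $k=4$ and $a=1$ otherwise.
\end{coro}

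The answer to (P3) is negative, and we can also list the possible leading constants.

\begin{coro}\label{cor:orders}
For every addable class, either whp $\Delta(A(n))=\Omega(\log n)$, or there are positive integers $a$ and $h$ such that whp $\Delta(A(n))=(a+o(1))\log n/\log^{(h+1)}n$. Every pair $(a,h)$ of positive integers occurs.
\end{coro}

Our last result shows that Theorem \ref{thm:main} covers every addable class with two-point concentration.

\begin{thm}\label{thm:nonconc}
Let $\cA$ be an addable class that contains all fans. For every $k\in\N$ there is a $c_k>0$ such that $\prob{\Delta(A(n))\notin I}\ge c_k$ for all sufficiently large $n$ and all sets $I$ of at most $k$ integers.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects notation and known results, and Section \ref{sec:strategy} explains the method and its origins. In Section \ref{sec:structure} we describe the neighbourhood of a vertex in a graph without a large fan minor. We use this in Section \ref{sec:degree} to estimate the limiting degree distribution, and in Section \ref{sec:balls} we pass from this distribution to the maximum degree. The main results are proved in Sections \ref{sec:proofs} and \ref{sec:nonconc}. Section \ref{sec:phi} contains the deferred proof of a lemma on the number of blocks, and Section \ref{sec:discussion} closes with open questions.

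\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
All graphs are finite and simple. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and we identify components with their vertex sets. For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \emph{block} is a graph that is $2$-connected or equal to $K_2$. We write $\exp^{(j)}$ for the $j$-th iterate of $\exp$; both $\exp^{(0)}$ and $\log^{(0)}$ are the identity. All constants may depend on $\cA$.

We use two elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item Disjoint connected subsets of a connected set $C$ can be enlarged to a partition of $C$ into connected sets.
\item For $m\ge2$, a connected graph with at least $m^f$ vertices has a path on $f$ vertices or a vertex of degree at least $m$.
\end{enumerate}

\subsection{Addable classes and tree-decompositions}
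An addable class contains all forests, and it contains a graph if and only if it contains all blocks of that graph.

\begin{thm}[\cite{NSTW,McD}]\label{thm:addable}
Let $\cA$ be addable. Then
\begin{enumerate}
\item $|\cA(n)|\le c^nn!$ for some constant $c$;
\item $n|\cA(n-1)|/|\cA(n)|$ converges to a positive constant;
\item the number of vertices of $A(n)$ outside its largest component is bounded in probability.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{RS}]\label{thm:RS}\leavevmode
\begin{enumerate}
\item For every planar graph $H$ there is a $t$ such that all graphs in $\Ex(H)$ have tree-width less than $t$.
\item If a family of connected sets in a graph of tree-width less than $t$ has no $N$ disjoint members, then some set of at most $Nt$ vertices meets all its members.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 3.15]{BT}}]\label{thm:BT}
Let $\Omega$ be a maximal clique of an edge-minimal chordal supergraph of $G$ on $V(G)$. Then $N(C)\ne\Omega$ for every component $C$ of $G-\Omega$. Moreover, any two vertices of $\Omega$ that are non-adjacent in $G$ lie together in $N(C)$ for some such component $C$.
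\end{thm}

From now on, except in Section \ref{sec:nonconc}, $\cA$ is an addable class that does not contain the cone over the path on $f$ vertices. Since fans are planar, we can fix $t\ge2$ such that all graphs in $\cA$ have tree-width less than $t$.

\subsection{Rooted blocks and bouquets}\label{sub:weights}
Let $n!\,b_n$ be the number of blocks in $\cA(n)$, and let $\Phi(x):=\sum_{n\ge2}b_nx^n$. By Theorem \ref{thm:addable}(a), the radius of convergence $R$ of $\Phi$ lies in $(0,\infty]$.

\begin{lem}\label{lem:tau}
There is a $\tau\in(0,R)$ with $\tau\Phi''(\tau)=1$, and $\tau\le1$.
\end{lem}

In the language of \cite{DFKKR}, this says that $\cA$ is subcritical. The proof is given in Section \ref{sec:phi} and uses only the results quoted above.

A \emph{rooted graph} $G$ of \emph{size} $|G|=j$ has vertex set $\{*\}\cup[j]$ and root $*$. Its \emph{weight} is $\wt(G):=\tau^j/j!$. Thus the rooted graphs isomorphic to $G$ have total weight $\tau^{j}/\aut(G)$, where isomorphisms fix the root. Summing over all rooted blocks $B$ in $\cA$ gives
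\[
\sum_B\wt(B)=\Phi'(\tau)\qquad\text{and}\qquad\sum_B|B|\wt(B)=\tau\Phi''(\tau)=1.
\]
Let $\Pi_s$ be a Poisson process on the rooted blocks in $\cA$ with intensity $s\cdot\wt$, and let $|\Pi_s|$ be the sum of the sizes of its blocks. We will use the Mecke formula: for non-negative $F$,
\begin{equation}\label{eq:mecke}
\mathbb{E}\Big[\sum_{B\in\Pi_s}F(B,\Pi_s-B)\Big]=s\sum_B\wt(B)\,\expec{F(B,\Pi_s)}.
\end{equation}

\begin{definition}\label{def:Q}
Choose a pair $(B,u)$, consisting of a rooted block and one of its non-root vertices, with probability $\wt(B)$. Independently, let $\Pi=\Pi_1$. Let $\xi$ be the degree of $u$ in $B$, and let $\eta$ be the sum of the root degrees of the blocks in $\Pi$. We set
\[
q(d):=\prob{\xi+\eta=d}\qquad\text{and}\qquad Q(d):=\prob{\xi+\eta\ge d}.
\]
\end{definition}

Since $\tau<R$, both $|B|$ and $|\Pi|$ have exponentially decaying tails. So does $\eta\le|\Pi|$.

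A \emph{bouquet} is a connected rooted graph in $\cA$ with no cut vertex other than possibly $*$. Equivalently, it is a set of rooted blocks glued at their roots. Gluing the blocks of $\Pi$ produces each isomorphism type of bouquet with probability $e^{-\Phi'(\tau)}$ times its total weight. Let $\cG_d$ be the set of bouquets with root degree $d$, and for a set $\cG$ of bouquets let $W(\cG):=\sum_{G\in\cG}|G|\wt(G)$. Exchanging the names of $u$ and $*$ shows that $\xi$ has the same distribution as the root degree of $B$. Hence \eqref{eq:mecke} gives
\begin{equation}\label{eq:qW}
q(d)=\expec{|\Pi|\,\ind{\eta=d}}=e^{-\Phi'(\tau)}\,W(\cG_d).
\end{equation}

\section{Proof strategy}\label{sec:strategy}

\subsection{Blocks as balls}
The central idea of Kang and Missethan \cite{KM} is to condition on a part of the random graph, in their case the core, and to encode the rest by a Pr\"ufer sequence. Degrees then become loads in a balls-into-bins experiment. Two-point concentration follows because the expected number of bins with load $d$ drops by an unbounded factor when $d$ increases by one.

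We condition on the blocks of the random graph and let the blocks themselves be the balls. The bins are the vertices, and a ball adds its root degree to the load of its bin. Pr\"ufer sequences were applied to blocks by McDiarmid and Scott \cite{MS}, who bounded the number of blocks containing a vertex. The load of a typical bin is close in distribution to $\xi+\eta$; degree distributions of this form appear in \cite{BPS,DFKKR}. We show that $\Delta(A(n))$ is located where $nQ(d)$ passes from large to small.

\subsection{The degree distribution}
The main work is to estimate $Q$ without a list of the blocks. We show that $h-1$ rounds of deleting boundedly many vertices per component split the neighbours of the root of a block into groups of at most $a$. This is in the spirit of the rooted tree-depth of Hodor, La, Micek, and Rambaud \cite{HLMR}, but we need the exact number of rounds and the exact group size. Each round costs one exponential in the generating function, which gives an upper bound on $Q$. The matching lower bound refines the construction behind Theorem \ref{thm:GMN}(d).

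\subsection{Double counting}
These bounds are too rough to give $Q(d+1)=o(Q(d))$. For this we use a local operation which trades a small part of a bouquet for pendant edges at the root. It shows that a root of large degree typically has many pendant edges, and each of them can be deleted.

Theorem \ref{thm:nonconc} follows the double counting scheme of \cite{KM}. The operation used there creates a triangle on an arbitrary edge at a vertex of maximum degree, which may lead out of the class. We extend a pendant fan instead.

\section{The neighbourhood of a vertex}\label{sec:structure}

\subsection{Height, breadth, and rich sets}\label{sub:rich}
We first check Definition \ref{def:ha}. The value $h=1$ is admissible because $K_2\in\cA$. The height is finite because $T(j,K_1,m)$ contains a path on $j+1$ vertices.

Now choose $m_0$ such that the cone over $T(h,K_1,m_0)$ is not in $\cA$. By (F2), a sufficiently large rooted tree $S$ has a path on $f$ vertices or a vertex with at least $m_0$ children. In the second case, contracting the path from the root to this vertex in each copy of $S$ shows that $T(h,K_1,m_0)$ is a minor of $T(h-1,S,m_0)$. In both cases the cone over $T(h-1,S,m_0)$ is not in $\cA$. So the breadth is finite as well.

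Let $G\in\cA$ have a distinguished vertex $*$. We call the neighbours of $*$ \emph{marks}. Given $m\ge2$, a connected set $C\subseteq V(G)\setminus\{*\}$ is \emph{$0$-rich} if it contains more than $a$ marks. For $j\ge1$, it is \emph{$j$-rich} if it contains disjoint $(j-1)$-rich sets $C_0,\dots,C_m$ such that each of $C_1,\dots,C_m$ is joined to $C_0$ by an edge. Rich sets contain marks, and a connected superset of a $j$-rich set in $G-*$ is $j$-rich.

\begin{lem}\label{lem:rich}
There are $m\ge2$ and $K\ge1$ such that the following hold for every $G\in\cA$, every vertex $*$ of $G$, and every connected $C\subseteq V(G)\setminus\{*\}$.
\begin{enumerate}
\item $C$ is not $(h-1)$-rich.
\item If $j\ge1$ and $C$ is not $j$-rich, then there is a $Y\subseteq C$ with $|Y|\le K$ such that no component of $G[C\setminus Y]$ is $(j-1)$-rich.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the number of unlabelled rooted trees on $a+1$ vertices. By the definition of $a$, there is an $m'$ such that for each such tree $S$ the cone over $T(h-1,S,m')$ is not in $\cA$. We set $m:=pm'+1$.

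A \emph{$j$-tower} is a complete $(m-1)$-ary tree of height $j$ in which each leaf is identified with the root of some tree on $a+1$ vertices. We claim that if $C$ is $j$-rich and $y\in C$, then $G[C]$ has a $j$-tower as a minor, such that every branch set contains a mark and the branch set of the root contains $y$.

For $j=0$, use (F1) to partition $C$ into $a+1$ connected sets, each containing a mark. Contract them, take a spanning tree, and root it at the set containing $y$. For $j\ge1$, take a shortest path in $G[C]$ from $y$ to $C_0\cup\dots\cup C_m$. After renumbering $C_1,\dots,C_m$, it avoids $C_1,\dots,C_{m-1}$. The union of this path with $C_0$ and $C_m$ is the branch set of the root. For $1\le i<m$, apply induction to $C_i$ and a vertex of $C_i$ with a neighbour in $C_0$. This proves the claim.

Colour each vertex at depth $j$ of a $j$-tower by the tree attached to it. Working upwards, give each vertex at smaller depth a colour shared by at least $m'$ of its $pm'$ children. If the root receives colour $S$, the tower contains $T(j,S,m')$. Thus an $(h-1)$-rich set would yield, together with $*$, the cone over some $T(h-1,S,m')$ as a minor of $G$. This proves (a).

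For (b), suppose that $C$ contains $m^f$ disjoint $(j-1)$-rich sets. By (F1) we may assume that they partition $C$. Contract them and apply (F2). A path on $f$ vertices gives the excluded fan as a minor of $G$, and a vertex of degree at least $m$ shows that $C$ is $j$-rich. Both are impossible. Hence Theorem \ref{thm:RS}(b) gives the statement with $K:=m^ft$.
\end{proof}

We fix these $m$ and $K$, and set $s_0:=hK$.

\subsection{Pieces}
Let $B\in\cA$ be a block, let $X$ be an ordered set of $s\ge1$ of its vertices, and let $C$ be a component of $B-X$. We call the graph on $X\cup C$ formed by the edges of $B$ that meet $C$ an \emph{$s$-piece} with \emph{interior} $C$. The first vertex of $X$ plays the role of $*$. When counting $s$-pieces, we give the vertices of $X$ fixed names and label the interior by $[c]$, where $c=|C|$.

\begin{lem}\label{lem:pieces}
For every $s\ge1$ and $x\in(0,R)$, the sum of $x^{c}/c!$ over all $s$-pieces is finite.
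\end{lem}

\begin{proof}
If $e$ is an edge of a $2$-connected graph $B$ with at least four vertices, then $B/e$ or $B-e$ is $2$-connected. Indeed, if $B/e$ is not, then the ends of $e$ separate $B$, so they lie on a common cycle of $B-e$.

Let $c\ge3$. As long as there is a vertex outside $X\cup C$, delete or contract an edge at this vertex, preserving $2$-connectivity. Such a vertex has no neighbour in $C$, so the piece does not change. We end with a block in $\cA$ on $X\cup C$, which determines the piece. Hence there are at most $(c+s)!\,b_{c+s}$ pieces with interior $[c]$. The statement follows, as $\sum_c(c+s)^sb_{c+s}x^c<\infty$.
\end{proof}

\subsection{Petals}
Let $G$ be a bouquet. A \emph{$J$-petal} is a connected set $C\subseteq V(G)\setminus\{*\}$ that contains between $1$ and $J$ marks and satisfies $|N(C)|\le s_0$. Its \emph{base} is $N(C)$, and this set contains $*$. Distinct petals with base $X$ are distinct components of $G-X$. We call $X$ \emph{$(J,M)$-heavy} if it is the base of at least $M$ different $J$-petals. The next two lemmas say that heavy bases are few and that, on a suitable scale, they carry many petals.

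\begin{lem}\label{lem:few}
If $M>J+s_0$, then a bouquet with root degree $d$ has at most $d/M$ bases that are $(J,M)$-heavy.
\end{lem}

\begin{proof}
As each petal contains a mark, it suffices to show that two intersecting $J$-petals $C,C'$ with heavy bases $X,X'$ are equal. Among the $J$-petals with base $X$, at most $s_0$ meet $X'$ and at most $J$ are contained in $C'$. Let $C''$ be one that does neither. Since $C''$ is connected, it avoids $C'\cup X'$. Every vertex of $X$ has a neighbour in $C''$, and so $X\cap C'=\emptyset$. As $C'$ is connected and meets $C$, we get $C'\subseteq C$. By symmetry, $C=C'$.
\end{proof}

\begin{lem}\label{lem:many}
Let $J_1,\dots,J_{h+1}$ and $M_1,\dots,M_h$ be positive integers with
\[
J_1\ge\max\{a,2hK\}\qquad\text{and}\qquad J_{i+1}\ge 4h^22^{s_0}M_iJ_i\quad\text{for } i\in[h].
\]
For every bouquet with root degree $d>J_{h+1}$, there is an $i\in[h]$ such that at least $d/(4hJ_i)$ of its $J_i$-petals have a $(J_i,M_i)$-heavy base.
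\end{lem}

\begin{proof}
We define nested \emph{cells}. The only cell of level $0$ is $V(G)\setminus\{*\}$, and its children are the components of $G-*$. A cell $C$ of level $j\ge1$ will not be $(h-j)$-rich; for $j=1$ this is Lemma \ref{lem:rich}(a). If $1\le j<h$, let $Y_C$ be the set given by Lemma \ref{lem:rich}(b), and let the children of $C$ be the components of $G[C\setminus Y_C]$. The cells have three properties.
\begin{itemize}
\item A cell of level $h$ has at most $a$ marks.
\item The neighbourhoods of all children of a given cell lie in one set of at most $1+(h-1)K\le s_0$ vertices.
\item For every $J$, at most $hd/J$ cells of level less than $h$ have more than $J$ marks, since cells of equal level are disjoint.
\end{itemize}

At most $Khd/J_1\le d/2$ marks lie in a set $Y_C$ for which $C$ has more than $J_1$ marks. Consider any other mark and the chain of cells containing it. Along this chain the number of marks falls from $d>J_{h+1}$ to at most $J_1$ in at most $h$ steps. So one step passes two consecutive thresholds. That is, for some $i\in[h]$, the mark lies in a cell with at most $J_i$ marks whose parent has more than $J_{i+1}$ marks.

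Some $i$ serves at least $d/(2h)$ marks. The corresponding cells are $J_i$-petals, and there are at least $d/(2hJ_i)$ of them. They have at most $hd/J_{i+1}$ parents. Each parent has at most $2^{s_0}M_i$ children that are $J_i$-petals whose base is not $(J_i,M_i)$-heavy. Discarding these removes at most $2^{s_0}M_ihd/J_{i+1}\le d/(4hJ_i)$ cells.
\end{proof}

\section{The limiting degree distribution}\label{sec:degree}

\subsection{The tail}

\begin{thm}\label{thm:tail}
As $d\to\infty$, we have
\[
\log Q(d)=-\frac da\log^{(h)}d+O(d)\qquad\text{and}\qquad\prob{\xi>d/2}=o(Q(d)).
\]
\end{thm}

\begin{proof}
We begin with the upper bound on $Q$. Fix $x\in(\tau,R)$ and let $w\ge1$. For $0\le j\le h-1$, consider the sum of $x^cw^{\mu}/c!$ over all $s$-pieces whose interior is not $j$-rich, where the interior has $c$ vertices and $\mu$ marks. Let $F_j(w)$ be the maximum of this sum over $s\le1+(h-1-j)K$. Lemma \ref{lem:pieces} gives $F_0(w)=O(w^a)$.

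For $j\ge1$, apply Lemma \ref{lem:rich}(b) to the interior $C$. The piece is determined by the set $Y$, the edges inside $X\cup Y$, and a set of $(s+|Y|)$-pieces whose interiors partition $C\setminus Y$ and are not $(j-1)$-rich. The product and exponential formulas for labelled structures yield
\[
F_j(w)\le\sum_{y=0}^K\frac{(xw)^y}{y!}\,2^{s_0^2}\exp\big(F_{j-1}(w)\big)=O(w^K)\exp\big(F_{j-1}(w)\big).
\]
By induction, $F_j(w)\le\exp^{(j)}(O(w^a))$.

A rooted block is a $1$-piece, and its interior is not $(h-1)$-rich by Lemma \ref{lem:rich}(a). Since $c\tau^c=O(x^c)$, there is a constant $\gamma$ such that for all $w\ge1$
\begin{equation}\label{eq:mgf}
\expec{w^\xi}\le\exp^{(h-1)}(\gamma w^a)\qquad\text{and}\qquad\log\expec{w^\eta}\le\exp^{(h-1)}(\gamma w^a).
\end{equation}
Choosing $w$ with $\gamma w^a=\log^{(h-1)}d$, we obtain from Markov's inequality
\[
Q(d)\le d\,e^d\,w^{-d}=\exp\Big(-\frac da\log^{(h)}d+O(d)\Big).
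\]

For the lower bound, let $S$ be a rooted tree on $a$ vertices as in Definition \ref{def:ha}(b). Set
\[
k_i:=\lceil\log^{(i-1)}d\rceil\quad\text{for } 2\le i\le h,\qquad k_1:=\Big\lceil\frac{d}{a\,k_2\cdots k_h}\Big\rceil,\qquad N_i:=k_1\cdots k_i.
\]
Then $d/a\le N_h\le d/a+O((\log d)^h)$. Form a rooted tree $T$ as follows: each vertex at depth $i\le h-2$ has $k_{i+2}$ children, and each vertex at depth $h-1$ is the root of a copy of $S$. Let $T$ have $v$ vertices, so that $d\le k_1v=O(d)$.

The cone over $T$, rooted at the added vertex, is a rooted block in $\cA$ with root degree $v$. Its isomorphism type has weight $\lambda=\tau^v/\aut(T)\le1$, where $\aut(T)$ counts the automorphisms of $T$ as an unrooted tree. This number is at most $v\le 2^v$ times the number of automorphisms that fix the root. Using $k!\le k^k$, we get
\[
k_1!\,\aut(T)^{k_1}\le2^{k_1v}(a!)^{N_h}\prod_{i=1}^hk_i^{N_i}.
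\]
If $\Pi$ contains exactly $k_1$ blocks of this type, then $\eta\ge d$. Therefore
\[
\log Q(d)\ge\log\frac{e^{-\lambda}\lambda^{k_1}}{k_1!}\ge-\sum_{i=1}^hN_i\log k_i-O(d).
\]
For large $d$ we have $\log k_i\le1+\log^{(i)}d$ for all $i$. For $i<h$ this gives $N_i\log k_i\le2N_{i+1}=O(d)$, while $N_h\log k_h\le(d/a)\log^{(h)}d+O(d)$. This proves the first statement.

If $h=1$, then $\xi\le a$ by Lemma \ref{lem:rich}(a). If $h\ge2$, we use \eqref{eq:mgf} with $\gamma w^a=\log^{(h-2)}d$ and obtain
\[
\prob{\xi>d/2}\le e^dw^{-d/2}=\exp\Big(-\frac d{2a}\log^{(h-1)}d+O(d)\Big)=o(Q(d)).\qedhere
\]
\end{proof}

\subsection{Consecutive degrees}

\begin{thm}\label{thm:ratio}
As $d\to\infty$, we have $Q(d+1)=o(Q(d))$.
\end{thm}

\begin{proof}
A \emph{leaf} of a bouquet is a non-root vertex of degree one. It is necessarily adjacent to the root. Fix $\ell\in\N$, and let $\cL_d\subseteq\cG_d$ be the set of bouquets with at most $\ell$ leaves. The main step is to show that
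\begin{equation}\label{eq:half}
W(\cL_d)\le W(\cG_d)/2\qquad\text{for all sufficiently large }d.
\end{equation}

By Lemma \ref{lem:pieces}, there is a constant $\Lambda$ that bounds the sum of $(1+c)\tau^c/c!$ over all $s$-pieces, for each $s\le s_0$. Choose $J_1,M_1,J_2,M_2,\dots,J_{h+1}$ in this order so that they satisfy the conditions of Lemma \ref{lem:many} and
\begin{equation}\label{eq:M}
M_i-1>\max\Big\{J_i+s_0,\ 8h^2\Lambda J_i^2\big((\ell+J_i)/\tau\big)^{J_i}\Big\}.
\end{equation}
Let $d>J_{h+1}$. Then $\cL_d=\cL_{d,1}\cup\dots\cup\cL_{d,h}$, where $\cL_{d,i}$ consists of the bouquets in $\cL_d$ for which the conclusion of Lemma \ref{lem:many} holds with index $i$. Fix $i$ and write $J=J_i$ and $M=M_i$.

Take $G\in\cL_{d,i}$ and a $J$-petal $C$ with a $(J,M)$-heavy base $X$, and let $G_0:=G-C$. At least two further petals have base $X$. So in $G_0$ each vertex of $X\setminus\{*\}$ is joined to $*$ by two internally disjoint paths. Since every path from $G_0$ into $C$ meets $X$, it follows that $G_0$ is a bouquet and has no new leaves. Thus, after order-preserving relabelling, $G_0\in\cL_{d-j}$ for some $j\in[J]$. The base $X$ is $(J,M-1)$-heavy in $G_0$, so by Lemma \ref{lem:few} there are at most $d/(M-1)$ candidates for $X$ once $G_0$ is known.

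The set $X\cup C$ lies in one block of $G$, so the edges meeting $C$ form a piece. The pair $(G,C)$ is determined by $G_0$, $X$, this piece, and the set of labels used in $C$. Moreover, $|G|\le|G_0|(1+|C|)$. Counting the pairs $(G,C)$ with weight $|G|\wt(G)$ in two ways, we find
\begin{equation}\label{eq:double}
\frac d{4hJ}\,W(\cL_{d,i})\le\frac{\Lambda d}{M-1}\sum_{j=1}^JW(\cL_{d-j}).
\end{equation}

Adding $j$ leaves is an injective operation on isomorphism types of bouquets, and it increases the size. If there were $\ell'\le\ell$ leaves before, it multiplies the weight of the type by $\tau^j\ell'!/(\ell'+j)!\ge(\tau/(\ell+J))^J$. Hence
\[
W(\cL_{d-j})\le\big((\ell+J)/\tau\big)^J\,W(\cG_d).
\]
With \eqref{eq:M} and \eqref{eq:double} this gives $W(\cL_{d,i})\le W(\cG_d)/(2h)$. Summing over $i$ proves \eqref{eq:half}.

Finally, we count bouquets in $\cG_d$ with a distinguished leaf by deleting that leaf. By \eqref{eq:half},
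\[
\frac\ell2\,W(\cG_d)\le\tau\sum_{G\in\cG_{d-1}}(|G|+1)\wt(G)\le2\,W(\cG_{d-1}).
\]
By \eqref{eq:qW}, this means $q(d)\le4q(d-1)/\ell$ for all large $d$. Summing, we get $Q(d+1)\le4Q(d)/\ell$ for all large $d$. As $\ell$ was arbitrary, the statement follows.
\end{proof}

\section{Balls into bins}\label{sec:balls}

\subsection{Pr\"ufer sequences for blocks}
Let $G\in\cA(n)$ be connected. The \emph{anchor} of a block of $G$ is its vertex closest to the vertex $n$. Every $u\in[n-1]$ is a non-anchor vertex of exactly one block, which we call its \emph{own block}. Renaming each anchor $*$ gives rooted blocks $B_1,\dots,B_k$ whose sets $V_1,\dots,V_k$ of non-root vertices partition $[n-1]$. We order them by their smallest labels.

Let $\varphi(i)\in[n]$ be the anchor of the $i$-th block. The map $\varphi:[k]\to[n]$ is \emph{admissible}, meaning that the arcs $i\to i'$ with $\varphi(i)\in V_{i'}$ form no directed cycle and no loop. Conversely, each such collection of rooted blocks in $\cA$ and each admissible map come from exactly one connected graph in $\cA(n)$.

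Part (a) of the next lemma is classical (see \cite{MS}). Part (b) says that, seen from a few bins, the blocks fall like independent balls.

\begin{lem}\label{lem:pruefer}
Let $V_1,\dots,V_k$ be non-empty sets that partition $[n-1]$.
\begin{enumerate}
\item There are $n^{k-1}$ admissible maps.
\item Let $\varphi$ be a uniformly random admissible map. Then $\prob{\varphi(i)=u}=1/n$ for $u\in[n-1]\setminus V_i$. Given $U\subseteq[n-1]$, let $I:=\{i:V_i\cap U\neq\emptyset\}$, and let $\varphi_U(i)$ be $\varphi(i)$ if $\varphi(i)\in U$ and $0$ otherwise. Then the variables $\varphi_U(i)$ for $i\notin I$ and the vector $(\varphi_U(i))_{i\in I}$ are mutually independent.
\end{enumerate}
\end{lem}

\begin{proof}
Repeatedly delete the largest remaining index $i$ such that no remaining index is mapped into $V_i$, and record $\varphi(i)$. This produces a sequence in $[n]^{k-1}\times\{n\}$. Conversely, read such a sequence from left to right. At each step, take the largest remaining $i$ for which $V_i$ contains neither the current entry nor a later one, map $i$ to the current entry, and delete $i$. Such an $i$ exists because the last entry is $n$. Every arc leads to an index deleted later, so the resulting map is admissible. The two procedures are inverse to each other, which proves (a).

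Now prescribe values in $[n-1]$ for $j$ indices. If their arcs contain a cycle or a loop, there is no admissible extension. Otherwise, merge the sets $V_i$ along these arcs into $k-j$ sets. The admissible extensions correspond to the admissible maps for the merged partition, so by (a) the prescription has probability $n^{-j}$. If all prescribed values lie in $U$, then a cycle or a loop can only involve indices in $I$. Hence each prescribed index outside $I$ contributes exactly a factor $1/n$. By inclusion--exclusion these probabilities determine the distribution of $\varphi_U$, and (b) follows.
\end{proof}

\subsection{The maximum load}

\begin{thm}\label{thm:threshold}
Let $d=d(n)\to\infty$ with $d=O(\log n)$.
\begin{enumerate}
\item If $nQ(d)\to0$, then whp $\Delta(A(n))<d$.
\item If $nQ(d)\to\infty$, then whp $\Delta(A(n))\ge d$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:addable}(c), whp fewer than $d$ vertices lie outside the largest component of $A(n)$. Given its vertex set, this component is a uniformly random connected graph in $\cA$. It therefore suffices to prove both statements for a uniformly random connected graph in $\cA(n)$.

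By Lemma \ref{lem:pruefer}(a), a collection of $k$ rooted blocks occurs with probability proportional to $n^k$. The number of collections with $n_T$ blocks of each isomorphism type $T$ is $(n-1)!/\prod_T\big(n_T!\aut(T)^{n_T}\big)$, provided that $\sum_Tn_T|T|=n-1$. So the probability of these multiplicities is proportional to
\[
\prod_T\frac1{n_T!}\Big(\frac{n\,\tau^{|T|}}{\aut(T)}\Big)^{n_T}.
\]
In other words, up to isomorphism the blocks form the process $\Pi_n$ conditioned on $|\Pi_n|=n-1$.

For $s\in\N$, the variable $|\Pi_s|$ is a sum of $s$ independent copies of $|\Pi|$. The latter has mean $1$ and finite variance, and it takes each of the values $0$ and $1$ with positive probability. For $i\in\{1,2\}$, the local limit theorem therefore gives
\begin{equation}\label{eq:llt}
\rho_i(y):=\frac{\prob{|\Pi_{n-i}|=n-1-y}}{\prob{|\Pi_n|=n-1}}\le1+o(1)
\end{equation}
uniformly in $y$, and $\rho_i(y)=1+o(1)$ uniformly for $0\le y\le d^2$.

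The \emph{view} of a vertex $u\in[n-1]$ consists of its own block, with $u$ distinguished, and the multiset of rooted blocks anchored at $u$, all up to isomorphism. To count views, we pick the own block using \eqref{eq:mecke}. By Lemma \ref{lem:pruefer}(b), every other block is anchored at $u$ independently with probability $1/n$. Before conditioning on the total size, this splits the other blocks into independent copies of $\Pi_1$ and $\Pi_{n-1}$. Hence the expected number of vertices in $[n-1]$ whose view lies in a given set $\mathcal V$ is
\begin{equation}\label{eq:first}
n\,\expec{\ind{(B,u,\Pi)\in\mathcal V}\;\rho_1\big(|B|+|\Pi|\big)},
\end{equation}
with $(B,u,\Pi)$ as in Definition \ref{def:Q}. In particular, the expected number of vertices in $[n-1]$ of degree at least $d$ is at most $(1+o(1))nQ(d)$. By symmetry, the vertex $n$ has the same degree distribution as the others. This proves (a).

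For (b), call a view \emph{good} if
\[
\xi+\eta\ge d,\qquad\xi\le d/2,\qquad\text{and}\qquad|B|+|\Pi|\le d^2.
\]
Let $Z$ be the number of vertices in $[n-1]$ with a good view. We have $\prob{|B|+|\Pi|>d^2}=e^{-\Omega(d^2)}$. Thus Theorem \ref{thm:tail} and \eqref{eq:first} give $\expec Z=(1+o(1))nQ(d)\to\infty$.

Next we count ordered pairs $(u,u')$ of distinct vertices with good views. We pick their one or two own blocks using \eqref{eq:mecke}, and apply Lemma \ref{lem:pruefer}(b) with $U=\{u,u'\}$. The other blocks anchored at $u$ and $u'$ form independent copies $\Pi$ and $\Pi'$ of $\Pi_1$. By \eqref{eq:llt}, the conditioning contributes a factor of at most $1+o(1)$, which we omit in the three cases below. Note that the blocks anchored at $u'$ must contribute at least $d/2$ to its degree.
\begin{itemize}
\item The own blocks are distinct and neither is anchored in $U$. These pairs contribute at most $n^2Q(d)^2$.
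\item The own blocks coincide. Given a good view of $u$, there are at most $d^2$ choices for $u'$. These pairs contribute at most $nQ(d)\,d^2\,\prob{\eta\ge d/2}$.
\item The own block $B'$ of $u'$ is anchored at $u$, or vice versa. Consider the first alternative. It has probability $1/n$, independently of $\Pi$ and $\Pi'$, and it prevents the own block of $u$ from being anchored at $u'$. Its contribution is at most
\[
n\,\prob{\eta\ge d/2}\sum_{B'}|B'|\wt(B')\,\prob{(B,u,\Pi+B')\text{ is good}}.
\]
By \eqref{eq:mecke}, the sum equals $\expec{|\Pi|\,\ind{(B,u,\Pi)\text{ is good}}}\le d^2Q(d)$.
\end{itemize}
As $d^2\,\prob{\eta\ge d/2}\to0$, we conclude that $\expec{Z^2}=(1+o(1))\expec Z^2$. By Chebyshev's inequality, whp $Z>0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:single} and \ref{cor:orders}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
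Let $D=D(n)$ be the largest integer with $n^2Q(D)Q(D+1)\ge1$. Since $Q$ is positive and decreases to $0$, this is well defined and $D\to\infty$. By Theorem \ref{thm:ratio},
\[
\big(nQ(D)\big)^2\ge\frac{Q(D)}{Q(D+1)}\to\infty\qquad\text{and}\qquad\big(nQ(D+2)\big)^2<\frac{Q(D+2)}{Q(D+1)}\to0.
\]
Theorem \ref{thm:tail} now gives $(D/a)\log^{(h)}D+O(D)=\log n$. Hence $\log D=(1+o(1))\log^{(2)}n$, and so $D=(a+o(1))\log n/\log^{(h+1)}n$. Applying Theorem \ref{thm:threshold} with $d=D$ and with $d=D+2$ shows that whp $D\le\Delta(A(n))\le D+1$. \qed

\subsection{Proof of Corollary \ref{cor:single}}
As a minor of a fan, $H$ has a vertex whose removal leaves a disjoint union of paths. By $2$-connectivity there is only one path, and both its ends are adjacent to that vertex. So $H$ contains $C_k$ and is contained in the fan on $k$ vertices. It follows that the cone over a tree lies in $\Ex(H)$ if and only if the tree has no path on $k-1$ vertices.

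For $m\ge2$, a longest path in $T(j,K_1,m)$ has $2j+1$ vertices. Thus $h=\lfloor(k-1)/2\rfloor$, that is, $h+1=\lceil k/2\rceil$. If $k\ge5$, then $h\ge2$, and for every $S$ with at least two vertices, $T(h-1,S,2)$ has a path on $2h+1\ge k-1$ vertices. Hence $a=1$. If $k\in\{3,4\}$, then $h=1$, and $a$ is the largest order of a tree with no path on $k-1$ vertices, which is $k-2$. Theorem \ref{thm:main} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:orders}}
The first statement follows from Theorems \ref{thm:GMN}(a) and \ref{thm:main}. For the second we use elimination distance \cite{BD}. Fix $a,h\ge1$. Let $\cE_0$ be the class of graphs whose components have at most $a$ vertices. Let $\cE_j$ be the class of graphs in which each component becomes a member of $\cE_{j-1}$ after deleting a suitable vertex. By induction, $\cE_j$ is minor-closed and its paths have bounded length. Hence the class $\cA$ of graphs all of whose blocks lie in $\cE_h$ is addable and does not contain all fans.

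If $S$ has $a$ vertices, then $T(j,S,m)\in\cE_j$. So the cone over $T(h-1,S,m)$ lies in $\cA$ for all $m$.

Now let $S$ have $a+1$ vertices. We claim that $T(j,S,2)\notin\cE_j$ and that its cone is not in $\cE_{j+1}$. For $j=0$ this holds because $S$ is connected and its cone is $2$-connected. For $j\ge1$, deleting a vertex from $T(j,S,2)$ leaves a copy of $T(j-1,S,2)$. Deleting a vertex from its cone leaves a copy of $T(j,S,2)$ or of the cone over $T(j-1,S,2)$. The claim follows by induction.

Thus the cone over $T(h-1,S,2)$ is not in $\cA$ for any $S$ with more than $a$ vertices. Taking $S$ to be a star rooted at its centre, we see that the cone over $T(h,K_1,a+1)$ is not in $\cA$ either. So $\cA$ has height $h$ and breadth $a$. \qed

\section{Classes containing all fans: Proof of Theorem \ref{thm:nonconc}}\label{sec:nonconc}
In this section $\cA$ is an addable class that contains all fans. Let $\cA(n,d)$ be the set of graphs in $\cA(n)$ with maximum degree $d$. We show that one new vertex can be used either to keep the maximum degree or to raise it by one, in both cases almost injectively.

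\begin{lem}\label{lem:step}
For $d\ge3$ and $i\in\{0,1\}$, we have $|\cA(n,d+i)|\ge\frac n2\,|\cA(n-1,d)|$.
\end{lem}

\begin{proof}
Take $G\in\cA(n-1,d)$ and $u\in[n]$, and relabel $G$ with $[n]\setminus\{u\}$, preserving the order. It suffices to construct a graph $G'\in\cA(n,d+i)$ with $G'-u=G$ such that $G'$ determines $u$ up to two choices.

Let $i=0$. Among the components of $G$ that are paths, take a longest one and join $u$ to one of its ends. If there is no such component, leave $u$ isolated. Then $G'\in\cA(n,d)$, and $u$ is an end of the unique longest path component of $G'$.

Let $i=1$, and let $v$ be a vertex of degree $d$. A \emph{rim} at $v$ is a component of $G-v$ that is a path all of whose vertices are adjacent to $v$. Join $u$ to $v$ and, if there is a rim at $v$, also to an end of a longest rim. The block of $G'$ containing $u$ is a fan, and all other blocks of $G'$ are blocks of $G$. So $G'\in\cA$. Vertices on rims have degree at most $3\le d$, and hence $v$ is the only vertex of degree $d+1$ in $G'$. Finally, $u$ is an end of the unique longest rim at $v$ in $G'$.
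\end{proof}

\subsection{Proof of Theorem \ref{thm:nonconc}}
Write $P_n(d):=\prob{\Delta(A(n))=d}$. By Lemma \ref{lem:step} and Theorem \ref{thm:addable}(b), there is a $c>0$ such that $P_n(d+i)\ge c\,P_{n-1}(d)$ for all large $n$, all $d\ge3$, and $i\in\{0,1\}$. Applying this $k$ times gives
\[
P_n(d+i)\ge c^kP_{n-k}(d)\qquad\text{for all }d\ge3\text{ and }0\le i\le k.
\]
Since $|I|\le k$, for each $d$ there is an $i(d)\in\{0,\dots,k\}$ with $d+i(d)\notin I$. Each integer equals $d+i(d)$ for at most $k+1$ values of $d$. Therefore
\[
(k+1)\,\prob{\Delta(A(n))\notin I}\ge\sum_{d\ge3}P_n\big(d+i(d)\big)\ge c^k\,\prob{\Delta(A(n-k))\ge3}.
\]
By Theorem \ref{thm:GMN}(a), the last probability tends to $1$. So we may take $c_k:=c^k/(2k+2)$. \qed

\section{The generating function $\Phi$: Proof of Lemma \ref{lem:tau}}\label{sec:phi}
We return to a class $\cA$ that excludes a fan. The function $x\Phi''(x)$ is continuous on $[0,R)$ and vanishes at $0$. It is at least $x$, because $b_2=1/2$. So it suffices to rule out that both $R<\infty$ and $\Phi''(R)<\infty$. We assume these two statements and show that $\Phi$ converges at some $x>R$.

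\subsection{A recursive inequality}
Let $B\in\cA(n)$ be a block with $n\ge6t$. It has an edge-minimal chordal supergraph whose cliques have at most $t$ vertices. The maximal cliques of this supergraph are the bags of a tree-decomposition of $B$. Hence one of them, say $\Omega$, is such that every component of $B-\Omega$ has at most $n/2$ vertices.

Let $C$ be such a component and $X:=N(C)$. By Theorem \ref{thm:BT} there is a vertex $y\in\Omega\setminus X$, so $|X|\ge2$. By the same theorem, every vertex of $X$ has a neighbour in the component of $B-X$ containing $y$. Contract that component to a vertex $z$, and keep only $C\cup X\cup\{z\}$ and the edges that meet $C\cup\{z\}$. The resulting minor of $B$ stays connected when $z$ or a vertex of $X$ is deleted. It also stays connected when a vertex $v\in C$ is deleted, since each component of $B[C]-v$ has a neighbour in $X$. So it is a block in $\cA$ in which $z$ has neighbourhood $X$.

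For given sets $C$ and $X$ of sizes $j$ and $s$, symmetry among the $s$-subsets of $C\cup X$ shows that there are at most $(j+s+1)!\,b_{j+s+1}/\binom{j+s}s$ such blocks. Thus, given $\Omega$ and $C$, there are at most $j!\,p_j$ possibilities for the edges meeting $C$, where
\[
p_j:=\sum_{s=2}^tt^s(j+s+1)\,b_{j+s+1}.
\]
Choosing $\Omega$, the edges inside $\Omega$, and the components of $B-\Omega$, we obtain
\begin{equation}\label{eq:bn}
b_n\le2^{t^2}\sum_{(j_1,\dots,j_r)}\frac1{r!}\prod_{i=1}^rp_{j_i}.
\end{equation}
Here the sum runs over all tuples of positive integers with entries at most $n/2$ and sum between $n-t$ and $n$. Each such tuple satisfies
\begin{equation}\label{eq:square}
\frac{n^2}4\le(n-t)\Big(\frac n2-t\Big)\le\sum_{i\ne i'}j_ij_{i'}\le r^2\prod_{i=1}^rj_i\le3^r\prod_{i=1}^rj_i.
\end{equation}

For $x\in[R,2R]$, let $u_j=u_j(x):=jp_jx^j$. Note that $jp_j\le t^t\sum_{n=j+3}^{j+t+1}n^2b_n$. By \eqref{eq:bn} and \eqref{eq:square}, there is a constant $c_0$, independent of $x$, such that for all $j\ge6t$
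\begin{equation}\label{eq:uj}
u_j\le c_0\sum_{(j_1,\dots,j_r)}\frac{3^r}{r!}\prod_{i=1}^ru_{j_i},
\end{equation}
where now all entries are at most $2j/3$ and their sum differs from $j$ by at most $t$.

\subsection{Convergence beyond $R$}
Since $\Phi''(R)<\infty$, the sum $\sigma:=\sum_ju_j(R)$ is finite. Set $c_1:=(2t+1)c_0$ and $\mu:=3(\sigma+2)$. We choose, in this order,
\begin{itemize}
\item $\delta\in(0,1/3]$ with $45c_1e^\mu\delta\le1$;
\item $L\in\N$ with $\sum_{j>L}u_j(R)\le\delta/2$;
\item an integer $N_0\ge\max\{L,6t\}$ with $c_1\sum_{r\ge N_0/(6L)}\mu^r/r!\le\delta$;
\item $x\in(R,2R]$ with $\sum_{j\le L}u_j(x)\le\sigma+1$ and $\sum_{L<j\le N_0}u_j(x)\le\delta$.
\end{itemize}
Let $g_N:=\sum_{L<j\le N}u_j(x)$. We show by induction that $g_N\le3\delta$ for all $N\ge N_0$. This holds for $N=N_0$.

Let $N>N_0$ and $g_{N-1}\le3\delta$, so that $\sum_{j<N}u_j\le\sigma+2$. We sum \eqref{eq:uj} over $N_0<j\le N$. Every tuple occurs for at most $2t+1$ values of $j$, and its entries are less than $N$. If at most one of its entries exceeds $L$, then $j-t\le2j/3+rL$, and so $r\ge N_0/(6L)$. Treating these tuples separately from those with two entries above $L$, we get
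\begin{align*}
g_N&\le\delta+c_1\sum_{r\ge N_0/(6L)}\frac{\mu^r}{r!}+c_1\sum_{r\ge2}\frac{3^r}{r!}\binom r2g_{N-1}^2(\sigma+2)^{r-2}\\
&\le2\delta+\tfrac92\,c_1e^\mu(3\delta)^2\le3\delta.
\end{align*}
Hence $\sum_jp_jx^j<\infty$. Since $p_j\ge b_{j+3}$ and $x>R$, this contradicts the definition of $R$. \qed

\section{Discussion}\label{sec:discussion}
Theorems \ref{thm:main} and \ref{thm:nonconc} leave no intermediate behaviour: in an addable class, concentration of the maximum degree on boundedly many values implies concentration on two. Theorem \ref{thm:threshold} often tells which of the two is taken. Whp it is $D$ if $nQ(D+1)\to0$, and $D+1$ if $nQ(D+1)\to\infty$. For classes that contain all fans we have proved non-concentration only, and we make no claim about upper bounds.

Our use of the balls-into-bins model requires that blocks can be glued together freely. This fails when an excluded minor is not $2$-connected, and then the maximum degree may even be bounded, as it is for disjoint unions of paths.

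\begin{question}
For which proper minor-closed classes $\cA$, not necessarily addable, is $\Delta(A(n))$ whp contained in a set of bounded size?
\end{question}

One can also prescribe the number of edges, as in \cite{KM}. Close to the largest possible density the class is effectively restricted to its densest members, so the height and the breadth need not be the relevant parameters.

\begin{question}
Let $\cA$ be an addable class that does not contain all fans, and let $A(n,m)$ be a uniformly random graph in $\cA(n)$ with $m$ edges. For which $m=m(n)$ is $\Delta(A(n,m))$ concentrated on two values?
\end{question}

\end{document}
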